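\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb N}
\newcommand{\cantor}{2^{\NN}}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\sub}{\subseteq}
\newcommand{\UM}{\mathbf{UM}}
\newcommand{\PMs}{\mathbf{PM}_\sigma}
\newcommand{\nonM}{\mathrm{non}(\mathscr M)}
\newcommand{\Sig}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\J}{\mathscr J}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Universally meager sets of every Borel rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E17, 54E52, 54H05}
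\keywords{universally meager set, countably perfectly meager set, Borel hierarchy, $\lambda$-set}

\begin{abstract}
We rank a universally meager set by the least $\xi\ge 2$ such that, for every perfect Polish topology with the same Borel sets, it has a meager cover which is $\Sig\xi$ in the original topology. The sets of rank $2$ are the countably perfectly meager sets. Pol and Zakrzewski showed that, consistently, not every universally meager set has rank $2$.

We extend their theorem to all Borel classes, under an optimal assumption on cardinality. It follows in ZFC that every countable rank occurs, and that some universally meager set has no countable rank. No Borel isomorphic copy of this set is countably perfectly meager. We also characterize the sets all of whose homeomorphic, or Borel isomorphic, copies are countably perfectly meager.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

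Let $X$ be a non-empty perfect Polish space. Call a topology on $X$ {\it admissible} if it is perfect, Polish, and has the same Borel sets as $X$. A set $A\sub X$ is {\it universally meager} ($A\in\UM$, see \cite{g}, \cite{z}) if it is meager in every admissible topology. It is {\it countably perfectly meager in $X$} ($A\in\PMs$, see \cite{p-z}) if, given perfect sets $P_0,P_1,\ldots$ in $X$, one can cover $A$ by a single $F_\sigma$-set which is relatively meager in each $P_n$.

Bartoszy\'nski \cite{b} proved that $\PMs\sub\UM$ and asserted that the two classes coincide. Pol and Zakrzewski \cite[Theorem 1.1]{p-z} showed that this consistently fails. They proved that every $T\sub\cantor$ of cardinality $2^{\aleph_0}$ is the domain of a function into $\cantor$ whose graph has a homeomorphic copy $E\sub\cantor$ outside $\PMs$. If $T$ is universally meager, so is $E$. A universally meager set of cardinality $2^{\aleph_0}$ need not exist (see \cite{h-s-z}). Weiss and Zakrzewski \cite{w-z} obtained $\PMs\ne\UM$ also from $2^{\aleph_0}\le\aleph_2$, and asked whether the equality is consistent \cite[Problem 1]{w-z}.

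These results leave open two ways of repairing the equality. Since $\UM$ is invariant under Borel isomorphisms, one may hope that every universally meager set is at least Borel isomorphic to a countably perfectly meager one. One may also try to replace $F_\sigma$-sets by sets of a higher Borel class. We shall prove in ZFC that neither repair works.

For $2\le\xi<\omega_1$ we write $A\in\UM_\xi$ if for every admissible topology $\tau$ the set $A$ is contained in a $\tau$-meager set which is $\Sig\xi$ in the original topology of $X$. These classes form an increasing chain of $\sigma$-ideals contained in $\UM$, and by \cite[Proposition 4.6]{p-z},
$$\UM_2=\PMs .$$
The {\it rank} of a universally meager set is the least $\xi$ such that it belongs to $\UM_\xi$, or $\omega_1$ if there is no such $\xi$. As usual, $\nonM$ is the least cardinality of a non-meager subset of $\baire$. Our main result is the following.

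\begin{theorem}\label{main}
Let $2\le\xi<\omega_1$. There are a set $G\sub\cantor$ and a map $h:G\to\baire$, continuous if $\xi=2$, such that the preimages of closed sets under $h$ are $\Pii\xi$ in $\cantor$ and for every $T\sub\baire$ the following are equivalent:
\begin{enumerate}
\item $|T|\ge\nonM$.
\item There is a set $E\sub G$, mapped by $h$ bijectively onto $T$, which is not a $\UM_\xi$-set in $\cantor$.
\end{enumerate}
\end{theorem}

For $\xi=2$ and $T\sub\cantor$, the set $E$ is homeomorphic to the graph $\{(h(x),x):x\in E\}$ of a function on $T$. So the lowest case of Theorem \ref{main} is the theorem of Pol and Zakrzewski, with $2^{\aleph_0}$ replaced by the optimal cardinal. The Borel class of $h$ is also optimal (Subsection \ref{sec:4.1}). The full range of $\xi$ gives the next theorem, which in particular answers the question of Weiss and Zakrzewski in the negative.

\begin{theorem}\label{ranks}\hfill
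\begin{enumerate}
\item For every $\xi$ with $2\le\xi\le\omega_1$ there is a universally meager set in $\cantor$ of cardinality $\nonM$ and of rank exactly $\xi$. Thus
$$\PMs=\UM_2\subsetneq\UM_3\subsetneq\dots\subsetneq\bigcup_{\xi<\omega_1}\UM_\xi\subsetneq\UM .$$
\item There is a universally meager set in $\cantor$ no countable-to-one Borel image of which is countably perfectly meager in any perfect Polish space. In particular, this applies to its Borel isomorphic copies.
\end{enumerate}
\end{theorem}

The construction also determines which sets remain countably perfectly meager however they are embedded in $\cantor$.

\begin{theorem}\label{copies}
Let $A\sub\cantor$.
\begin{enumerate}
\item All homeomorphic copies of $A$ in $\cantor$ are in $\PMs$ if and only if $A$ contains no Cantor set and all continuous images of $A$ in $\baire$ are meager.
\item If all Borel images of $A$ in $\baire$ are meager, then all Borel isomorphic copies of $A$ in $\cantor$ are in $\PMs$. Otherwise, for every $\xi$ with $2\le\xi<\omega_1$, some such copy is not in $\UM_\xi$.
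\end{enumerate}
\end{theorem}

Section \ref{sec:2} contains the upper bounds on ranks. Section \ref{sec:3} contains the main construction and the proofs of the three theorems. There we also show in ZFC that $\PMs$ is not invariant under homeomorphisms, which in \cite[Theorem 3.1]{p-z} required an additional hypothesis. Section \ref{sec:4} has some comments on the optimality of Theorem \ref{main} and on $\lambda$-sets.

The construction draws on several earlier ideas. Choosing one point in each fiber over a small set is the scheme of \cite{p-z}, and in \cite{w-z} the choice is made by a function with non-meager range. The labelled trees and the rank argument in Claim \ref{key} adapt Miller's $\alpha$-forcing \cite[Section 7]{mi-2} and Steel's retagging \cite{st}. M\'atrai \cite{ma} used Baire category in finer Polish topologies to detect Borel classes; see \cite{g-l-t-z} for a treatment by forcing. The compactness argument in Claim \ref{sections} is similar to one in \cite[Section 2]{s-w-z}. The main point here is to make the rank argument uniform over a compact family of fibers, so that a single generic parameter selects suitable points in all the fibers at once.

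\section{Characterizations and examples of sets of countable rank}\label{sec:2}

\subsection{Characterizations and sufficient conditions}

By a {\it test map} for $X$ we mean a Borel injection $f:Z\to X$, where $Z$ is a non-empty perfect Polish space.

\begin{lemma}\label{test}
A set $A\sub X$ is in $\UM_\xi$ if and only if for every test map $f:Z\to X$ there is a $\Sig\xi$-set $B\supseteq A$ in $X$ such that $f^{-1}(B)$ is meager in $Z$. Likewise, $A\in\UM$ if and only if $f^{-1}(A)$ is meager for every test map $f$.
\end{lemma}

\begin{proof}
If $\tau$ is admissible, the identity $(X,\tau)\to X$ is a test map. Conversely, let $f:Z\to X$ be a test map and let $N\sub Z$ be a nowhere dense Cantor set. The set $X\setminus f(Z\setminus N)$ is Borel and uncountable, so $f|(Z\setminus N)$ extends to a Borel isomorphism of $Z$ onto $X$. This isomorphism carries the topology of $Z$ to an admissible topology $\tau$, and a set $B\sub X$ is $\tau$-meager exactly when $f^{-1}(B)$ is meager.
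\end{proof}

When checking these conditions we may replace $Z$ by a dense $G_\delta$-subset. Hence we may assume that a given Borel map from $Z$ to a Polish space is continuous \cite[8.38]{ke}.

We shall also use the following characterization from \cite[Theorem 2.1]{p-z}.
\begin{itemize}
\item[$(*)$] $A\in\PMs$ if and only if for all Cantor sets $K_0,K_1,\ldots$ in $X$, the set $A$ is covered by countably many closed sets none of which contains any $K_m$.
\end{itemize}

\begin{remark}\label{transfer}
Identify $\baire$ with a co-countable subset of $\cantor$. Every Cantor set in $\cantor$ contains a Cantor set lying in $\baire$. Taking closures in $(*)$, we see that every $\PMs$-set in $\baire$ is a $\PMs$-set in $\cantor$.
\end{remark}

The next proposition extends, for zero-dimensional spaces, the fact that sets with the Hurewicz property and without perfect subsets are in $\PMs$ (see \cite[Proposition 2.10]{p-z}).

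\begin{proposition}\label{small}
Let $X$ be zero-dimensional. If $A\sub X$ contains no Cantor set and all continuous images of $A$ in $\baire$ are meager, then $A\in\PMs$. In particular, this holds if $|A|<\nonM$.
\end{proposition}

\begin{proof}
Let $K_0,K_1,\ldots$ be Cantor sets in $X$. We define clopen, possibly empty, sets $V_s$ for $s\in\NN^{<\NN}$ so that $V_\emptyset=X$ and
\begin{enumerate}[(a)]
\item the sets $V_{s^\frown i}$, $i\in\NN$, partition $V_s\setminus D_s$, where $D_s$ is finite and disjoint from $A$;
\item if $m\le|s|$ and $K_m$ meets $V_s$, then $K_m$ meets every $V_{s^\frown i}$.
\end{enumerate}
Given $V_s$, for each $m$ as in (b) pick a point of the Cantor set $K_m\cap V_s$ outside $A$, and let $D_s$ consist of these points. They are not isolated in the respective sets $K_m$. So there are clopen sets $V_s=W_0\supseteq W_1\supseteq\dots$ with intersection $D_s$ such that each $W_i\setminus W_{i+1}$ meets all these $K_m$. Put $V_{s^\frown i}=W_i\setminus W_{i+1}$.

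Define a continuous map $\varphi:A\to\baire$ by requiring that $a\in V_{\varphi(a)|n}$ for all $n$. Cover $\varphi(A)$ by closed nowhere dense sets $N_i$, and let
$$F_i=X\setminus\bigcup\{V_s:\text{no element of $N_i$ extends $s$}\}.$$
The sets $F_i$ are closed and cover $A$. Fix $m$ and $i$. By (a), $K_m$ meets some $V_s$ with $|s|=m$. Extend $s$ to a sequence $s'$ which has no extension in $N_i$. By (b), $K_m$ meets $V_{s'}$, so $K_m\not\sub F_i$. Now $(*)$ applies.
\end{proof}

\begin{proposition}\label{preimage}
Let $A\sub X$, let $X'$ be a perfect Polish space, and let $\varphi:A\to X'$ be a countable-to-one Borel map. If $\varphi(A)$ is a $\PMs$-set in $X'$, then $A\in\UM_\xi$ for some $\xi<\omega_1$.
\end{proposition}

\begin{proof}
Extend $\varphi$ to a Borel map on $X$ \cite[12.2]{ke}. Fix $\xi\ge2$ such that the preimages of $\Sig3$-sets under $\varphi$ are $\Sig\xi$.

Let $f:Z\to X$ be a test map, with $g=\varphi\circ f$ continuous. Let $U$ be the union of the open sets on which $g$ is constant. The set $D=g(U)$ is countable. Fix a countable base of $Z$ consisting of non-empty sets. For every basic set $V$ disjoint from $U$, the closure of $g(V)$ is perfect. Hence there are closed sets $F_i$ in $X'$ which cover $\varphi(A)$ and contain none of these closures. Each closed set $g^{-1}(F_i)\setminus U$ then contains no basic set, so it is nowhere dense.

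Let
$$B=\varphi^{-1}\Big(\bigcup_iF_i\setminus D\Big)\cup\big(A\cap\varphi^{-1}(D)\big).$$
The second term is countable. Thus $B$ is a $\Sig\xi$-set containing $A$, and $f^{-1}(B)$ is meager.
\end{proof}

\subsection{Examples of cardinality $\nonM$}

Grzegorek \cite{g} constructed a universally meager set of cardinality $\nonM$. We need a variant of his argument which controls the Borel class of the covers. It relies on Bartoszy\'nski's theorem (see \cite[Section 2.4]{b-j}) that for any family of fewer than $\nonM$ elements of $\baire$ there is an element of $\baire$ eventually different from all of them.

\begin{lemma}\label{T0}
There is a set $T_0\sub\baire$ of cardinality $\nonM$ such that every countable $D\sub\baire$ is contained in a $G_\delta$-set $W$ with $|W\cap T_0|<\nonM$.
\end{lemma}

\begin{proof}
Let $\{y_\alpha:\alpha<\nonM\}$ be non-meager in $\baire$. Choose recursively $t_\alpha$ eventually different from $y_\beta$ and $t_\beta$ for all $\beta<\alpha$, and let $T_0=\{t_\alpha:\alpha<\nonM\}$. For $y\in\baire$ consider the $G_\delta$-set
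$$W_y=\{t\in\baire:t(n)=y(n)\text{ for infinitely many }n\}.$$
If $D$ is countable, then $D\sub W_y$ for comeager many $y$, and so for some $y=y_\beta$. Finally, $W_{y_\beta}\cap T_0\sub\{t_\alpha:\alpha\le\beta\}$.
\end{proof}

We fix such a set $T_0$ for the rest of the paper.

\begin{proposition}\label{upper}
Let $X$ be zero-dimensional, $G\sub X$ and $2\le\eta<\omega_1$. Let $h:G\to\baire$ be a map under which the preimages of closed sets are $\Sig\eta$ in $X$. If $h$ maps $E\sub G$ injectively into $T_0$, then $E\in\UM_\eta$.
\end{proposition}

\begin{proof}
Extend $h$ to a Borel map $\tilde h$ on $X$, and let $f:Z\to X$ be a test map with $g=\tilde h\circ f$ continuous. Apply Lemma \ref{T0} to the image under $g$ of a countable dense subset of $Z$. This gives a $G_\delta$-set $W$ such that $|W\cap T_0|<\nonM$ and $g^{-1}(W)$ is comeager.

The set $B_1=h^{-1}(\baire\setminus W)$ is $\Sig\eta$, and $f^{-1}(B_1)$ is meager. Moreover, $|E\setminus B_1|<\nonM$. By Proposition \ref{small}, $E\setminus B_1$ is covered by an $F_\sigma$-set $B_2$ with $f^{-1}(B_2)$ meager. Then $B_1\cup B_2$ is the required cover of $E$.
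\end{proof}

\section{$\UM_\xi$ versus $\UM$}\label{sec:3}

All the lower bounds on ranks come from the following proposition.

\begin{proposition}\label{construction}
Let $2\le\xi<\omega_1$. There are
\begin{itemize}
\item a set $G\sub\cantor$ and a map $h:G\to\baire$, continuous if $\xi=2$, under which the preimages of closed sets are $\Pii\xi$ in $\cantor$,
\item a continuous map $e:\baire\times\baire\to G$ with $h(e(t,y))=t$ for all $t,y$,
\item a test map $f:Z\to\cantor$,
\end{itemize}
such that for every $\Sig\xi$-set $B\sub\cantor$ with $f^{-1}(B)$ meager, the set
$$\{y\in\baire:e(t,y)\in B\text{ for some }t\in\baire\}$$
is meager.
\end{proposition}

\begin{proof}
The proof has four steps. In (A) and (B) we define $G$, $h$ and $f$. In (C) we show that sets $B$ as above are uniformly meager in the fibers of $h$, with respect to a finer topology. In (D) we define $e$.

\medskip
{\bf (A)} Fix ordinals $1\le\xi_0\le\xi_1\le\dots<\xi$ such that every $\beta<\xi$ is at most some $\xi_n$. Fix also an enumeration $\{\gamma_m:m\in\NN\}$ of $\xi$, possibly with repetitions, with $\gamma_0=0$, and an injection $\#:\NN^{<\NN}\to\NN$.

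We define a forest $S\sub\NN^{<\NN}$ and a function $\rho:S\to\xi$. The set of {\it roots} is $R=\NN^2$, and $\rho(n,k)=\xi_n$. We call $\{n\}\times\NN$ the $n$th {\it row}. A node $s\in S$ with $\rho(s)=0$ is a {\it leaf}. If $\rho(s)>0$, then all sequences $u=s^\frown i$, $i\in\NN$, belong to $S$. They are the {\it children} of $s$, and
$$\rho(u)=\max\{\gamma_m:m\le\#u,\ \gamma_m<\rho(s)\}.$$
Thus $\rho(u)<\rho(s)$. If $\rho(u)<\gamma_m<\rho(s)$, then $\#u<m$. Hence for every $\gamma<\xi$ the set
\begin{equation}\label{jump}
\Delta_\gamma=\{u:u\text{ is a child of a node $s$ and }\rho(u)<\gamma<\rho(s)\}
\end{equation}
is finite. Let $S_s$ be the set of nodes extending $s$. The sets $S_r$, $r\in R$, are the {\it trees} of $S$.

Let $L$ be the set of leaves. We shall work in $X=2^L$, which is a copy of $\cantor$. A {\it labelling} of $S$, or of some $S_s$, is a function $v$ from this set to $\{0,1\}$ such that for each node $u$ which is not a leaf,
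$$v(u)=1\iff v(u')=0\text{ for all children $u'$ of $u$}.$$
By recursion on $\rho$, every $x\in X$ extends to a unique labelling $\hat x$ of $S$. By induction on $\rho$,
\begin{equation}\label{class}
\{x\in X:\hat x(s)=0\}\in\Sig{\rho(s)}\quad\text{whenever }\rho(s)\ge1 .
\end{equation}

Let $G$ consist of those $x\in X$ for which $\hat x$ has exactly one zero in each row. For $x\in G$, let $h(x)(n)$ be the unique $k$ with $\hat x(n,k)=0$. By \eqref{class}, having at least one zero in the $n$th row is a $\Sig{\xi_n}$ property of $x$, and having at most one is a $\Pii{\xi_n}$ property. So $G\in\Pii\xi$. Again by \eqref{class}, the preimage of an open set under $h$ is the trace on $G$ of a $\Sig\xi$-set, and of an open set if $\xi=2$. Thus $h$ is as required.

\medskip
{\bf (B)} The labellings of $S$ form a $G_\delta$-set in $2^S$. Let $Y$ be the set $X$ with the Polish topology which makes $x\mapsto\hat x$ a homeomorphism onto this set. It refines the topology of $X$. For $w\in2^R$ consider the closed subspace
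$$Y_w=\{x\in Y:\hat x|R=w\}.$$

A set $p\sub S\times\{0,1\}$ is {\it consistent} if it is a partial function which does not give the value $1$ both to a node and to one of its children. A {\it condition} is a finite consistent set. The sets $[p]=\{x:p\sub\hat x\}$, where $p$ is a condition, form a base of $Y$.

\begin{claim}\label{extend}
A consistent set whose domain has finite intersection with each tree extends to a labelling of $S$.
\end{claim}

It is enough to show, by induction on $\rho(s)$, that every condition $p$ on $S_s$ extends to a labelling of $S_s$. This is clear if $s$ is a leaf, so suppose it is not. If $p(s)=1$, give the value $0$ to all children of $s$. Otherwise, give the value $0$ to $s$, and the value $1$ to a child $u$ with $S_u\cap\dom p=\emptyset$. In either case we have a condition on $S_{u'}$ for each child $u'$ of $s$, and the inductive hypothesis applies. This proves the claim.

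\smallskip
Consequently, for conditions $p,q$ and $w\in2^R$,
\begin{equation}\label{compatible}
[p]\cap[q]\cap Y_w\ne\emptyset\iff p\cup q\cup w\text{ is consistent}.
\end{equation}
In particular, every $Y_w$ is non-empty. If $w(r)=0$ for some root $r$, then $Y_w$ is perfect. Indeed, if $p\cup w$ is consistent and $u$ is a child of $r$ with $S_u\cap\dom p=\emptyset$, then either value at $u$ can be added consistently.

Let $\Omega$ be the countable set of those $w\in2^R$ whose set of zeros is finite and non-empty. Let $Z$ be the topological sum of the spaces $Y_w$, $w\in\Omega$, and let $f:Z\to X$ be the inclusion. Then $f$ is a test map.

\medskip
{\bf (C)} Let $\J$ be the $\sigma$-ideal generated by the closed sets $F\sub Y$ such that $F\cap Y_w$ is nowhere dense in $Y_w$ for {\it every} $w\in2^R$.

\begin{claim}\label{key}
If $B$ is a $\Sig\xi$-set in $X$ and $B\cap Y_w$ is meager in $Y_w$ for every $w\in\Omega$, then $B\cap G\in\J$.
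\end{claim}

We may assume that $B\in\Pii\beta$, where $1\le\beta<\xi$. Fix $N\ge1$ with $\xi_N\ge\beta$. Let $R_0$ be the union of the rows with indices $n<N$, and let $S_0=\bigcup_{r\in R_0}S_r$. Then
\begin{equation}\label{high}
\rho(r)\ge\beta\quad\text{for all }r\in R\setminus R_0 .
\end{equation}
The set $G$ is covered by the countably many closed subsets
$$Y^a=\{x\in Y:\hat x|R_0=a\}$$
of $Y$, where $a\in2^{R_0}$ has exactly one zero in each of these $N$ rows. So we fix such an $a$ and show that $B\cap Y^a\in\J$. Note that $Y_w\sub Y^a$ if $w\supseteq a$, and $Y_w\cap Y^a=\emptyset$ otherwise.

For $1\le\gamma\le\beta$, a {\it $\gamma$-condition} is a condition $q$ such that $\rho(u)<\gamma$ for all $u\in\dom q\setminus S_0$. A {\it $\gamma$-open} set is a union of sets $[q]\cap Y^a$, where each $q$ is a $\gamma$-condition.

\smallskip
{\it (C1) If $1\le\gamma<\beta$ and $O$ is $\gamma$-open, then there is a $(\gamma+1)$-open set $O'$ disjoint from $O$ such that $Y^a\setminus(O\cup O')\in\J$.}

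\smallskip
Let $O'$ be the largest $(\gamma+1)$-open set disjoint from $O$. The set $Y^a\setminus(O\cup O')$ is closed in $Y$. It is therefore enough to check that if $w\supseteq a$, $p$ is a condition, $x\in[p]\cap Y_w$ and
\begin{equation}\label{miss}
[p]\cap Y_w\cap O=\emptyset,
\end{equation}
then $x\in O'$. Let $p'$ be the restriction of $\hat x$ to the finite set
$$\{s\in\dom p:s\in S_0\text{ or }\rho(s)\le\gamma\}\cup\Delta_\gamma,$$
cf. \eqref{jump}. Then $p'$ is a $(\gamma+1)$-condition and $x\in[p']$. It remains to show that $[p']\cap O=\emptyset$.

Suppose not. Then there is a $\gamma$-condition $q$ such that $[q]\cap Y^a\sub O$ and $q\cup p'\cup a$ is consistent. We shall show that $q\cup p\cup w$ is consistent, which by \eqref{compatible} contradicts \eqref{miss}.

Both $q$ and $p\cup w\sub\hat x$ are consistent. So a conflict would involve nodes $u\in\dom q$ and $s\in\dom(p\cup w)$ which either coincide and receive different values, or are parent and child, in some order, and both receive the value $1$. They lie in the same tree. This tree is not in $S_0$, because the restriction of $p\cup w$ to $S_0$ is contained in $p'\cup a$. Hence $\rho(u)<\gamma$, and there are two cases.
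\begin{itemize}
\item $\rho(s)\le\gamma$. By \eqref{high}, $s$ is not a root. So $s\in\dom p$, and $p'(s)=p(s)$. The conflict thus occurs in $q\cup p'$, which is impossible.
\item $\rho(s)>\gamma$. Then $u$ is a child of $s$, and $u\in\Delta_\gamma$. Hence $q(u)=p'(u)=\hat x(u)$. The conflict thus occurs in $\hat x$, which is again impossible.
\end{itemize}
This proves (C1).

\smallskip
{\it (C2) If $1\le\gamma\le\beta$ and $A$ is a $\Sig\gamma$-set in $X$, then there is a $\gamma$-open set $O$ with $(A\cap Y^a)\,\triangle\,O\in\J$.}

\smallskip
We use induction on $\gamma$. An open set in $X$ is a union of sets $[q]$ with $\dom q\sub L$, which settles the case $\gamma=1$. If $\gamma>1$, write $A=\bigcup_iA_i$, where $X\setminus A_i\in\Sig{\delta_i}$ and $1\le\delta_i<\gamma$. By the inductive hypothesis and (C1), $A_i\cap Y^a$ is equal modulo $\J$ to a $(\delta_i+1)$-open set. The union of these sets is $\gamma$-open. This proves (C2).

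\smallskip
By (C2) applied to $X\setminus B$, there is a $\beta$-open set $O$ such that $B\cap Y^a$ is equal modulo $\J$ to the closed set $F=Y^a\setminus O$. If $w'\in\Omega$ extends $a$, then $F\cap Y_{w'}$ is closed and meager in $Y_{w'}$. Hence
\begin{equation}\label{dense}
O\cap Y_{w'}\text{ is dense in }Y_{w'}\quad\text{whenever }a\sub w'\in\Omega .
\end{equation}

Now let $w\supseteq a$ be arbitrary, and let $p$ be a condition with $[p]\cap Y_w\ne\emptyset$. Let $w'$ agree with $w$ on $R_0$ and on the roots of the finitely many trees which meet $\dom p$, and let it be $1$ at all other roots. Then $a\sub w'\in\Omega$ and $p\cup w'$ is consistent. By \eqref{compatible} and \eqref{dense}, there is a $\beta$-condition $q$ such that $[q]\cap Y^a\sub O$ and $q\cup p\cup w'$ is consistent.

We obtain $w$ from $w'$ by changing $1$ to $0$ at some roots outside $R_0\cup\dom p$. By \eqref{high}, these roots are also outside $\dom q$. Such a change creates no conflict, so $q\cup p\cup w$ is consistent, and $O$ meets $[p]\cap Y_w$. Thus $F\cap Y_w$ is nowhere dense in $Y_w$ for every $w$. It follows that $F\in\J$ and $B\cap Y^a\in\J$, and Claim \ref{key} is proved.

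\medskip
{\bf (D)} Fix a complete metric $d$ on $Y$. Let $C$ be the space of continuous maps $g:2^R\to Y$ such that $g(w)\in Y_w$ for all $w$, with the supremum metric. It is closed in the space of all continuous maps from the compact space $2^R$ to $Y$, so it is Polish \cite[4.19]{ke}.

Every $x\in Y$ is a value of some $g\in C$. Indeed, for $r\in R$ and $i\in\{0,1\}$ choose a labelling $v_{r,i}$ of $S_r$ with $v_{r,i}(r)=i$, taking $v_{r,i}=\hat x|S_r$ when $i=\hat x(r)$. Let $g(w)$ be the point whose labelling is $\bigcup_{r\in R}v_{r,w(r)}$. Then $g\in C$ and $g(\hat x|R)=x$. In particular, $C\ne\emptyset$.

\begin{claim}\label{sections}
If $M\in\J$, then $\{g\in C:g(2^R)\cap M\ne\emptyset\}$ is meager in $C$.
\end{claim}

Let $F\sub Y$ be closed and relatively nowhere dense in every $Y_w$. By compactness, the set of $g\in C$ with $g(2^R)\cap F=\emptyset$ is open. It suffices to show that it is dense. Let $g\in C$ and $\varepsilon>0$. For each $w$ choose $g_w\in C$ such that $g_w(w)\notin F$ and $d(g_w(w),g(w))<\varepsilon$. There is a clopen neighbourhood $V_w$ of $w$ on which $g_w$ avoids $F$ and stays within $\varepsilon$ of $g$. Take a finite clopen partition of $2^R$ refining the cover by the sets $V_w$, and use a suitable $g_w$ on each piece. The resulting element of $C$ avoids $F$ and is within $\varepsilon$ of $g$. This proves the claim.

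\smallskip
Let $\pi:\baire\to C$ be a continuous open surjection \cite[7.14]{ke}. Preimages of meager sets under $\pi$ are meager. For $t\in\baire$ let $w_t\in2^R$ have its zeros exactly at the roots $(n,t(n))$, $n\in\NN$. Then $t\mapsto w_t$ is continuous and $Y_{w_t}=h^{-1}(t)$. Put
$$e(t,y)=\pi(y)(w_t).$$
This map is continuous into $Y$, and hence into $X$. Its values lie in $G$, and $h(e(t,y))=t$.

Finally, let $B$ be a $\Sig\xi$-set in $X$ with $f^{-1}(B)$ meager. By Claim \ref{key}, $B\cap G\in\J$. If $e(t,y)\in B$ for some $t$, then the range of $\pi(y)$ meets $B\cap G$. By Claim \ref{sections}, the set of such $y$ is meager.
\end{proof}

In the notation of Proposition \ref{construction}, for $T\sub\baire$ and any function $\psi:T\to\baire$ let
$$E_\psi=\{e(t,\psi(t)):t\in T\}.$$
Then $h$ maps $E_\psi$ bijectively onto $T$, and its inverse is $t\mapsto e(t,\psi(t))$. If $B\supseteq E_\psi$, then the set displayed in Proposition \ref{construction} contains $\psi(T)$. Hence, by Lemma \ref{test},
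\begin{equation}\label{lower}
\text{if $\psi(T)$ is not meager, then }E_\psi\notin\UM_\xi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G$ and $h$ from Proposition \ref{construction}. If $|T|\ge\nonM$, there is $\psi:T\to\baire$ with non-meager range, and $E=E_\psi$ satisfies (2) by \eqref{lower}. If $|T|<\nonM$, then every subset of $\cantor$ of cardinality $|T|$ is in $\UM_2\sub\UM_\xi$, by Proposition \ref{small}.
\end{proof}

Recall that $A\sub\cantor$ is a {\it $\lambda$-set} if its countable subsets are relatively $G_\delta$. It is a {\it $\lambda'$-set} if every countable $D\sub\cantor$ is relatively $G_\delta$ in $A\cup D$. A Hausdorff gap gives, in ZFC, a $\lambda'$-set in $\cantor$ of cardinality $\aleph_1$ (see \cite{mi-1} and \cite[Proposition 2.10]{p-z}).

\begin{proof}[Proof of Theorem \ref{ranks}]
(1). By Proposition \ref{upper} applied to the identity, $T_0$ is a $\PMs$-set in $\baire$. By Remark \ref{transfer}, it gives a set of rank $2$ in $\cantor$.

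For $2\le\xi<\omega_1$ let $E_\xi$ be the set provided by Theorem \ref{main} for $T=T_0$. Since $\Pii\xi\sub\Sig{\xi+1}$, Proposition \ref{upper} yields $E_\xi\in\UM_{\xi+1}$. So $E_\xi$ has rank $\xi+1$. It follows that for a countable limit ordinal $\delta$, the set $\bigcup_{2\le\xi<\delta}E_\xi$ has rank $\delta$.

To obtain rank $\omega_1$, let $\Lambda=\{a_\xi:2\le\xi<\omega_1\}$ be a $\lambda'$-set in $\cantor$, enumerated without repetitions, and let
$$E^*=\bigcup_{2\le\xi<\omega_1}\{a_\xi\}\times E_\xi\sub\cantor\times\cantor .$$
If a test map $f$ witnesses that $E_\xi\notin\UM_\xi$, then $z\mapsto(a_\xi,f(z))$ witnesses that $E^*\notin\UM_\xi$, because sections of $\Sig\xi$-sets are $\Sig\xi$.

Let us check that $E^*\in\UM$. Let $f=(f_1,f_2):Z\to\cantor\times\cantor$ be a test map with $f_1$ continuous, and let $D$ be the image under $f_1$ of a countable dense subset of $Z$. There is a $G_\delta$-set $W\supseteq D$ with $W\cap\Lambda\sub D$. The set $f_1^{-1}(W)$ is comeager, and only countably many $a_\xi$ lie in $W$. So it is enough to see that each set $f^{-1}(\{a_\xi\}\times E_\xi)$ is meager. This set lies in the closed set $f_1^{-1}(a_\xi)$, whose boundary is nowhere dense. If the interior of $f_1^{-1}(a_\xi)$ is non-empty, then the restriction of $f_2$ to it is a test map, and we use the fact that $E_\xi\in\UM$.

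Thus $E^*$ has rank $\omega_1$ in $\cantor\times\cantor$, which is homeomorphic to $\cantor$. All the sets constructed have cardinality $\nonM$.

\smallskip
(2). By Proposition \ref{preimage}, any set of rank $\omega_1$ has this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{copies}]
We regard $\cantor$ as the subspace $\{0,1\}^{\NN}$ of $\baire$, so that we may take $T=A$ in \eqref{lower}.

(1). The stated condition on $A$ is topological, so it is sufficient by Proposition \ref{small}. If $A$ contains a Cantor set, then $A\notin\PMs$. If $\psi:A\to\baire$ is continuous with non-meager range, take $\xi=2$. Both $t\mapsto e(t,\psi(t))$ and $h$ are then continuous, so $E_\psi$ is a homeomorphic copy of $A$. By \eqref{lower}, it is not in $\PMs$.

(2). Suppose that all Borel images of $A$ in $\baire$ are meager. The same is then true of each Borel isomorphic copy of $A$. Such a copy contains no Cantor set, since otherwise it would have a Borel map onto $\baire$. So Proposition \ref{small} applies to it. On the other hand, if $\psi:A\to\baire$ is Borel with non-meager range, then for each $\xi$ the corresponding set $E_\psi$ is Borel isomorphic to $A$ and is not in $\UM_\xi$.
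\end{proof}

We end this section with two consequences of the case $\xi=2$. In \cite[Theorem 3.1]{p-z} the corresponding examples were obtained from a $\lambda'$-set and from a $\lambda$-set, respectively, of cardinality $2^{\aleph_0}$.

\begin{theorem}\label{homeo}\hfill
\begin{enumerate}
\item There are two homeomorphic subsets of $\cantor$ exactly one of which is countably perfectly meager in $\cantor$.
\item There is a $\lambda$-set in $\cantor$ which is not countably perfectly meager if and only if there is a $\lambda$-set in $\cantor$ of cardinality $\nonM$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). The set $E_2$ from the proof of Theorem \ref{ranks} is not in $\PMs$. It is homeomorphic to $H=\{(h(x),x):x\in E_2\}$. By Proposition \ref{upper}, applied to the projection onto the first coordinate, $H$ is a $\PMs$-set in $\baire\times\cantor$. This space is homeomorphic to $\baire$, so Remark \ref{transfer} gives a copy of $H$ which is a $\PMs$-set in $\cantor$.

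(2). A set which admits a continuous injection into a $\lambda$-set is a $\lambda$-set. Hence Theorem \ref{main} gives the ``if'' part. The converse follows from Proposition \ref{small}, since subsets of $\lambda$-sets are $\lambda$-sets.
\end{proof}

\section{Comments}\label{sec:4}

\subsection{The Borel class of $h$}\label{sec:4.1}
In Theorem \ref{main} one cannot require the preimages of closed sets under $h$ to be $\Sig\xi$ instead of $\Pii\xi$. By Proposition \ref{upper}, the conclusion would then fail for $T=T_0$.

In particular, the continuity of the map from $E$ onto $T$, which is part of the theorem of Pol and Zakrzewski, cannot be retained for any $\xi\ge3$. Indeed, a continuous injection of $E\sub\cantor$ into $T_0$ extends continuously to a $G_\delta$-set \cite[3.8]{ke}, and then Proposition \ref{upper} gives $E\in\UM_3$.

\subsection{The rank of $\lambda$-sets}
The $\lambda$-sets in Theorem \ref{homeo}(2) have rank exactly $3$, as the following observation shows.

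\begin{proposition}
Every $\lambda$-set $A\sub\cantor$ belongs to $\UM_3$.
\end{proposition}

\begin{proof}
Let $f:Z\to\cantor$ be a continuous test map, let $\{V_n:n\in\NN\}$ be a base of $Z$ consisting of non-empty sets, and let $P_n$ be the closure of $f(V_n)$. Put $I=\{n:P_n\cap A=\emptyset\}$. Choose a countable set $D\sub A$ which meets $P_n$ for every $n\notin I$. Since $A$ is a $\lambda$-set, there are closed sets $F_i$ disjoint from $D$ which cover $A\setminus D$. Then
$$B=D\cup\Big(\bigcup_iF_i\setminus\bigcup_{n\in I}P_n\Big)$$
is a $\Sig3$-set containing $A$. The closed set $f^{-1}(F_i)\setminus\bigcup_{n\in I}V_n$ contains no $V_m$, for otherwise $m\notin I$ and $P_m\sub F_i$, although $P_m$ meets $D$. Hence $f^{-1}(B)$ is meager.
\end{proof}

We do not know whether ZFC proves the existence of a $\lambda$-set of cardinality $\nonM$. Nor do we know whether the converse of Proposition \ref{preimage} holds, that is, whether every set of countable rank has a countable-to-one Borel image which is countably perfectly meager.

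\end{document}
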